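\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sp}{\mathbb{S}^1}
\newcommand{\J}{\mathcal{J}}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\cyl}{\mathcal{C}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Short proofs for G-L minimizers with prescribed degrees]{Short proofs of existence and non existence of Ginzburg-Landau minimizers with prescribed degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

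\begin{document}

\begin{abstract}
On a doubly connected planar domain, we minimize the Ginzburg-Landau energy $E_\e$ among maps having modulus one and degrees $p,q>0$ on the two boundary curves. For large $\e$, Dos Santos and Rodiac proved that minimizers exist when $p=q$ and a strict energy inequality holds, and that they do not exist when $p\neq q$ and the domain is a thin circular annulus. We give short, self-contained proofs of both theorems, by comparing every admissible map with a single solution without zeros. The proofs also give uniqueness in the first theorem, and show that the second holds for all $\e$ with an explicit radius.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\omega$ and $\Omega$ be smooth, bounded, simply connected planar domains with $\overline\omega\subset\Omega$. The annular type domain $\dom=\Omega\setminus\overline\omega$ is conformally equivalent to $\{R<|x|<1\}$ for a unique $R\in(0,1)$, called its \emph{conformal ratio}. For $\e\in(0,\infty]$ we study
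\[
E_\e(u)=\frac12\int_\dom|\n u|^2+\frac1{4\e^2}\int_\dom(1-|u|^2)^2
\]
on $\J=\{u\in H^1(\dom,\C)\,:\,|u|=1\text{ on }\p\dom\}$. Thus $E_\infty$ is the Dirichlet energy. Our notation is the following.
\begin{itemize}
\item For $a,b\in\C$, we set $a\wedge b=\im(\bar ab)$.
\item The degree of $u\in\J$ on $\Gamma\in\{\p\Omega,\p\omega\}$ is $\frac1{2\pi}\int_\Gamma u\wedge\p_\tau u$. Both curves run counterclockwise, and the integral is an $H^{1/2}$--$H^{-1/2}$ pairing.
\item $\J_{p,q}$ is the set of maps in $\J$ of degree $p$ on $\p\Omega$ and $q$ on $\p\omega$, and $m_\e(p,q)=\inf_{\J_{p,q}}E_\e$.
\end{itemize}
Degrees can jump under weak $H^1$ convergence, so $m_\e(p,q)$ need not be attained.

The purpose of this article is to reprove the two main theorems of Dos Santos and Rodiac \cite{DR}. The first concerns equal degrees.

\begin{thm}\label{ThmE}
Let $\dom$ be an annular type domain and $p\in\N^*$. Assume that
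\begin{equation}\tag{H}\label{H}
m_\infty(p,p)<m_\infty(p-1,p-1)+2\pi.
\end{equation}
Then there is $\e_p=\e_p(\dom)>0$ such that, for $\e_p<\e\le\infty$:
\begin{enumerate}
\item $m_\e(p,p)$ is attained, and each minimizing sequence has a subsequence converging strongly in $H^1$;
\item the minimizers are the maps $\alpha U_\e$, $\alpha\in\Sp$, for some $U_\e\in C^\infty(\overline\dom)$ without zeros;
\item $\|U_\e-U_\infty\|_{C^l(\overline\dom)}\le C_l\,\e^{-2}$ for each $l\in\N$, with $C_l$ independent of $\e$.
\end{enumerate}
In particular, as $\e\to\infty$, any sequence of minimizers has a subsequence converging in every $C^l(\overline\dom)$ to a minimizer for $m_\infty(p,p)$.
\end{thm}

Theorem 1 of \cite{DR} consists of (1) and the last sentence. The second result concerns different degrees.

\begin{thm}\label{ThmN}
Let $p,q\in\N^*$ with $p\ne q$, and assume that $R\ge e^{-1/\min(p,q)}$.
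\begin{enumerate}
\item If $\dom=\{R<|x|<1\}$, then $m_\e(p,q)$ is not attained for any $\e\in(0,\infty]$.
\item If $\dom$ is any annular type domain of conformal ratio $R$, then $m_\e(p,q)$ is not attained once $\e$ exceeds a constant depending only on $\dom$ and $\min(p,q)$.
\end{enumerate}
\end{thm}

The non existence theorem of \cite{DR} is (1) for $R$ close to $1$ and $\e$ large, with thresholds depending on $\min(p,q)$.

Let us recall the closest earlier work. Golovaty and Berlyand \cite{GB} proved that on a thin circular annulus the minimizer in $\J_{p,p}$ is radial and unique up to a phase. Farina and Mironescu \cite{FM} obtained existence and uniqueness on general domains when the energy is small. For $\e=\infty$, Berlyand and Mironescu \cite{BM0} solved the case $p=q=1$ by Fourier series, and Hauswirth and Rodiac \cite{HR} ruled out $p>q>0$ by means of the Hopf differential.

In \cite{DR}, Theorem \ref{ThmE} comes from an analysis of weak limits. That analysis uses the Price Lemma of \cite{BM1}, a strict bubbling inequality and \cite{HR}, and it is followed by a boundary regularity argument based on VMO. The non existence theorem relies in addition on \cite{GB} and on the mode by mode estimates developed in \cite{BGR,Mi}. None of these results is used here. We write each competitor as $Uv$, where $U$ is a smooth solution without zeros, and we bound a quadratic form $Q_U(v)$ from below.
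\begin{itemize}
\item For Theorem \ref{ThmE}, Hypothesis \eqref{H} forces the sequence $n\tanh(nL)$, $L=\frac12\ln\frac1R$, to have a strict supporting line at $n=p$. This makes $Q_U$ coercive on the whole admissible class when $\e=\infty$, and coercivity survives a perturbation of $U$.
\item For Theorem \ref{ThmN}, one integration by parts and a pointwise inequality give $Q_U(v)>\pi|p-q|$.
\end{itemize}

Several ideas are borrowed. Our Fourier argument extends that of \cite{BM0} to all $p$. The substitution $u=Uv$ goes back to Lassoued and Mironescu \cite{LM}, and was applied to this problem in \cite{BR,FM,DR}. The potential of the current appears in \cite{BR}. Using such a potential to absorb a Jacobian pointwise is a known device for excluding vortices \cite{AJR,CR}; see also \cite{AR} for a related problem in an annulus.

Section \ref{SecB} contains two standard lemmas with their proofs. Theorems \ref{ThmE} and \ref{ThmN} are proved in Sections \ref{SecE} and \ref{SecN}.

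\section{Some basic results}\label{SecB}

\subsection{Reduction to a cylinder}
Set $L=\frac12\ln\frac1R$ and $\cyl=(-L,L)\times\R/2\pi\Z$, with coordinates $(t,\theta)$. There is a conformal diffeomorphism $\Phi:\overline\cyl\to\overline\dom$, smooth up to the boundary, which maps $\{t=L\}$ onto $\p\Omega$ and $\{t=-L\}$ onto $\p\omega$, both counterclockwise. Composition with $\Phi$ preserves degrees, as well as $H^1$ and $C^l$ norms up to constants. We therefore work on $\cyl$, with
\[
E_\e(u)=\frac12\int_\cyl|\n u|^2+\frac\kappa4\int_\cyl w\,(1-|u|^2)^2,\qquad \kappa=\e^{-2},\quad w=|\mathrm{Jac}\,\Phi|.
\]
We only use that $w$ is smooth and positive on $\overline\cyl$, and that it does not depend on $\theta$ for a circular annulus, where $\Phi=e^{t-L+i\theta}$.

If $U\in\J$ is smooth and $v\in\J$, the degrees of $Uv$ are the sums of those of $U$ and $v$. Indeed, $Uv\wedge\p_\theta(Uv)=|v|^2\,U\wedge\p_\theta U+|U|^2\,v\wedge\p_\theta v$. Hence a smooth map $U\in\J_{q,q}$ without zeros gives a bijection $v\mapsto Uv$ from $\J_{p-q,0}$ onto $\J_{p,q}$.

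From elliptic theory we need only the linear Schauder theorem \cite[Chapter 6]{GT}. Let $a$ be smooth and positive on $\overline\cyl$, let $k\ge0$ and $g\in C^{k,1/2}(\overline\cyl)$. Then the equation $\dive(a\n\phi)=g$, with $\phi=0$ on $\p\cyl$, has a unique solution in $C^2(\overline\cyl)$, and $\|\phi\|_{C^{k+2,1/2}}\le C\|g\|_{C^{k,1/2}}$. If $\int_\cyl g=0$, the same is true with the conditions $\p_t\phi=0$ on $\p\cyl$ and $\int_\cyl\phi=0$.

\subsection{The cost of raising the degrees}
The following test functions are classical; see for instance \cite{DS}.

\begin{lem}\label{LemB}
Let $u\in\J_{p,q}$ be smooth on $\overline\cyl$, let $\e\in(0,\infty]$ and let $k,l\ge0$ be integers. Then $m_\e(p+k,q+l)\le E_\e(u)+\pi(k+l)$.
\end{lem}

\begin{proof}
Let $z=e^{t-L+i\theta}$ and $M_a=\frac{a-z}{1-az}$ for $0<a<1$. As a function of $z$, this is an automorphism of the unit disc, so $\int_\cyl|\n M_a|^2\le2\pi$. When $a\to1$, we have $M_a\to1$ in $C^1$ outside any neighborhood of the point $z=1$.

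Fix a smooth $\chi(t)\in[0,1]$ with $\chi(-L)=0$ and $\chi(L)=1$, and set $b_a=1+\chi(M_a-1)$. Then $|b_a|\le1$, and $ub_a$ is a smooth element of $\J_{p+1,q}$. We have
\[
\n(ub_a)=\big[b_a\n u+(M_a-1)u\n\chi\big]+\chi u\n M_a.
\]
The bracket tends to $\n u$ in $L^2$. The last term tends weakly to $0$, and the upper limit of its squared $L^2$ norm is at most $2\pi$, since $|\chi u|=1$ at $z=1$. The potential term converges by dominated convergence. Hence $\limsup_{a\to1}E_\e(ub_a)\le E_\e(u)+\pi$. The factor $b_a(-t,\theta)$ raises the other degree in the same way, and we iterate.
\end{proof}

\subsection{Splitting of the energy}

\begin{defi}
A \emph{vortexless solution} is a map $U\in C^\infty(\overline\cyl,\C\setminus\{0\})$ such that
\[
-\Delta U=\kappa wU(1-|U|^2)\ \text{ in }\cyl,\qquad |U|=1\ \text{ and }\ U\wedge\p_tU=0\ \text{ on }\p\cyl.
\]
Its current is $j=(j_1,j_2)=(U\wedge\p_tU,\,U\wedge\p_\theta U)$. For $v\in H^1(\cyl,\C)$ we set
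\[
Q_U(v)=\int_\cyl\frac12|U|^2|\n v|^2+j\cdot(v\wedge\n v).
\]
\end{defi}

We have $\dive j=U\wedge\Delta U=0$ in $\cyl$ and $j_1=0$ on $\p\cyl$. So $j$ is orthogonal to gradients, and
\begin{equation}\label{Inv}
Q_U(v+b)=Q_U(v)\qquad\text{for every constant }b\in\C.
\end{equation}

\begin{lem}\label{LemS}
If $U$ is a vortexless solution and $v\in\J$, then
\[
E_\e(Uv)=E_\e(U)+Q_U(v)+\frac\kappa4\int_\cyl w|U|^4(1-|v|^2)^2.
\]
\end{lem}

\begin{proof}
The function $\sigma=|v|^2-1$ lies in $W^{1,1}(\cyl)$ and has zero trace. Expanding the squares gives
\begin{align*}
|\n(Uv)|^2&=|\n U|^2+|U|^2|\n v|^2+2j\cdot(v\wedge\n v)+\sigma|\n U|^2+\tfrac12\n|U|^2\cdot\n\sigma,\\
(1-|Uv|^2)^2&=(1-|U|^2)^2+|U|^4\sigma^2-2\sigma|U|^2(1-|U|^2).
\end{align*}
The terms linear in $\sigma$ cancel in $E_\e(Uv)$, because
\begin{align*}
\int_\cyl\sigma|\n U|^2+\tfrac12\n|U|^2\cdot\n\sigma&=-\int_\cyl\sigma\re(\overline U\Delta U)\\
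&=\kappa\int_\cyl w\,\sigma|U|^2(1-|U|^2).\qedhere
\end{align*}
\end{proof}

\section{Existence result}\label{SecE}

We first prove a coercivity estimate for $E_\infty$. We then construct $U_\e$ and transfer the estimate to it.

\subsection{The key estimate}
For $n\in\Z$, let
\[
\rho_n(t)=\frac{\cosh nt}{\cosh nL},\qquad \lambda_n=n\tanh nL,\qquad d_n=\lambda_n-\lambda_{n-1}.
\]
The map $u_{\infty,n}=\rho_ne^{in\theta}\in\J_{n,n}$ is a vortexless solution for $\e=\infty$. For $f\in H^1((-L,L),\C)$, let
\[
I_n(f)=\int_{-L}^L|f'|^2+n^2|f|^2,\qquad B(f)=|f(L)|^2+|f(-L)|^2.
\]
If $f=\rho_ng$, then $|f'|^2+n^2|f|^2=\rho_n^2|g'|^2+(\rho_n\rho_n'|g|^2)'$. Therefore
\begin{equation}\label{Mode}
I_n(f)=\lambda_nB(f)+\int_{-L}^L\rho_n^2\,|(f/\rho_n)'|^2\ \ge\ \lambda_nB(f).
\end{equation}
In particular $E_\infty(u_{\infty,n})=\pi I_n(\rho_n)=2\pi\lambda_n$.

Now let $u=\sum_nf_n(t)e^{in\theta}\in\J_{p,p}$. By Parseval's formula, the conditions on the modulus and on the degrees give
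\begin{equation}\label{Mom}
\sum_nB(f_n)=2,\qquad\sum_nnB(f_n)=2p.
\end{equation}
Both series converge absolutely since the traces are in $H^{1/2}$. As $E_\infty(u)=\pi\sum_nI_n(f_n)$, we obtain, for \emph{every affine function} $\ell$,
\begin{equation}\label{Aff}
E_\infty(u)=2\pi\ell(p)+\pi\sum_n\big[I_n(f_n)-\ell(n)B(f_n)\big].
\end{equation}
In view of \eqref{Mode}, we look for affine functions lying below $(\lambda_n)$.

\begin{lem}\label{LemD}
We have $d_n<0$ for $n\le0$. For $n\ge1$, we have $d_n>0$ and $d_{n+1}>\min(d_n,1)$.
\end{lem}

\begin{proof}
The function $\lambda(x)=x\tanh Lx$ is even and increasing on $[0,\infty)$, which gives the signs. Moreover
\[
\lambda''(x)=\frac{2L\,(1-Lx\tanh Lx)}{\cosh^2Lx}.
\]
So on $[0,\infty)$, the function $\lambda'$ first increases strictly and then decreases strictly to its limit $1$. Let $n\ge1$. If $\lambda'(n)\le1$, then $\lambda'<\lambda'(n)$ on $[0,n)$ and $\lambda'>\lambda'(n)$ on $(n,\infty)$, whence $d_n<d_{n+1}$. If $\lambda'(n)>1$, then $\lambda'>1$ on $[n,\infty)$, whence $d_{n+1}>1$.
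\end{proof}

\begin{lem}\label{LemH}
Hypothesis \eqref{H} implies $d_p<1$.
\end{lem}

\begin{proof}
Suppose that $d_p\ge1$. By Lemma \ref{LemD}, $d_n\ge1$ for $n\ge p$ and $d_n<1$ for $n\le0$. Thus $\lambda_n-n$ reaches its minimum over $\Z$ at some $k\in\{0,\dots,p-1\}$. In other words, $\ell(n)=\lambda_k+n-k$ satisfies $\ell(n)\le\lambda_n$ for all $n$. We use \eqref{Mode} and \eqref{Aff}, and then Lemma \ref{LemB} for $u_{\infty,k}$, to get
\[
m_\infty(p,p)\ge2\pi(\lambda_k+p-k)\ge m_\infty(p-1,p-1)+2\pi.
\]
So \eqref{H} fails.
\end{proof}

From now on we write $U_\infty=u_{\infty,p}$.

\begin{prop}\label{PropK}
If $d_p<1$, there is $c>0$ such that, for all $v\in\J_{0,0}$,
\begin{equation}\label{Key}
Q_{U_\infty}(v)=E_\infty(U_\infty v)-E_\infty(U_\infty)\ge c\int_\cyl|\n v|^2.
\end{equation}
\end{prop}

\begin{proof}
The equality is Lemma \ref{LemS}. By Lemma \ref{LemD} and induction, $d_n\le d_p$ for $n\le p$, and $d_n\ge\min(d_{p+1},1)>d_p$ for $n>p$. Choose $s$ with $d_p<s<\min(d_{p+1},1)$ and set $\ell(n)=\lambda_p+s(n-p)$. Then $\ell(n)<\lambda_n$ for $n\ne p$. Since $0<s<1$ and $\lambda_n/|n|\to1$ as $|n|\to\infty$, there is $\delta\in(0,1)$ such that
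\[
\ell(n)\le(1-\delta)\lambda_n-\delta\qquad\text{for all }n\ne p.
\]

Write $U_\infty v=\sum_nf_ne^{in\theta}$, so that $v=\sum_ng_ne^{i(n-p)\theta}$ with $g_n=f_n/\rho_p$. For $n\ne p$, \eqref{Mode} gives
\begin{align*}
I_n(f_n)-\ell(n)B(f_n)&\ge\delta\big[I_n(f_n)+B(f_n)\big]\\
&\ge c_1\int_{-L}^L|f_n'|^2+(1+n^2)|f_n|^2\\
&\ge c_2\int_{-L}^L|g_n'|^2+(n-p)^2|g_n|^2,
\end{align*}
with $c_1,c_2>0$ independent of $n$ and $v$. The second line uses Poincar\'e's inequality when $n=0$, and the third uses $1/\rho_p\in C^1([-L,L])$. For $n=p$, the left-hand side equals $\int\rho_p^2|g_p'|^2$ by \eqref{Mode}, so the final bound still holds after decreasing $c_2$. Summing over $n$ in \eqref{Aff} gives \eqref{Key} with $c=c_2/2$.
\end{proof}

\subsection{A vortexless solution and its behavior as $\e\to\infty$}

\begin{prop}\label{PropU}
If $d_p<1$, then for all large $\e$ there is a vortexless solution $U_\e\in\J_{p,p}$, and $\|U_\e-U_\infty\|_{C^l(\overline\cyl)}\le C_l\,\e^{-2}$ for each $l\in\N$.
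\end{prop}

\begin{proof}
\textbf{Step 1.} Setting.

Consider the real Banach spaces
\begin{align*}
X&=\Big\{\zeta\in C^{2,1/2}(\overline\cyl,\C):\ \re\zeta=\p_t\im\zeta=0\text{ on }\p\cyl,\ \int_\cyl\im\zeta=0\Big\},\\
Y&=\Big\{g\in C^{0,1/2}(\overline\cyl,\C):\ \int_\cyl\im g=0\Big\}.
\end{align*}
For $\zeta\in X$, the map $U=U_\infty e^\zeta$ has no zeros, lies in $\J_{p,p}$ and satisfies $U\wedge\p_tU=0$ on $\p\cyl$. Set
\[
F(\kappa,\zeta)=\overline U\,\big[\Delta U+\kappa wU(1-|U|^2)\big].
\]
The function $\im F=\dive(U\wedge\n U)$ has zero integral. Hence $F$ is a smooth map from $\R\times X$ to $Y$. We have $F(0,0)=0$, and $T=\p_\zeta F(0,0)$ is given by
\[
T\zeta=\overline{U_\infty}\,\Delta(U_\infty\zeta)=\dive(\rho_p^2\n\zeta)+2ip\rho_p^2\,\p_\theta\zeta.
\]

\noindent\textbf{Step 2.} $T$ is an isomorphism.

By Schauder's theorem for $\re\zeta$ and $\im\zeta$, the first term of $T$ is an isomorphism from $X$ to $Y$. The second term is compact from $X$ to $Y$. By the Fredholm alternative, it suffices to show that $T$ is injective.

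Let $\zeta\in X$. For real $\tau\neq0$ we have $e^{\tau\zeta}\in\J_{0,0}$. By \eqref{Inv} and homogeneity, the bound $Q_{U_\infty}(v)\ge c\int|\n v|^2$ of \eqref{Key} also holds for $v=(e^{\tau\zeta}-1)/\tau$. Letting $\tau\to0$, it holds for $v=\zeta$. Since $\re(\bar\zeta\,\p_t\zeta)=0$ on $\p\cyl$, an integration by parts gives
\[
-\re\int_\cyl\bar\zeta\,T\zeta=2Q_{U_\infty}(\zeta)\ge2c\int_\cyl|\n\zeta|^2.
\]
So $T\zeta=0$ forces $\zeta$ to be constant, and the only constant in $X$ is $0$.

\medskip
\noindent\textbf{Step 3.} Conclusion.

The implicit function theorem gives $\kappa_0>0$ and, for $0\le\kappa\le\kappa_0$, a solution $\zeta=\zeta_\kappa\in X$ of $F(\kappa,\zeta)=0$ with $\|\zeta_\kappa\|_{C^{2,1/2}}\le C\kappa$. The equation reads
\[
-\Delta\zeta=2\frac{\rho_p'}{\rho_p}\p_t\zeta+2ip\,\p_\theta\zeta+(\p_t\zeta)^2+(\p_\theta\zeta)^2+\kappa w\big(1-\rho_p^2e^{2\re\zeta}\big).
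\]
If $\zeta_\kappa=O(\kappa)$ in $C^{k,1/2}$ for some $k\ge2$, uniformly on $[0,\kappa_0]$, then the right-hand side is $O(\kappa)$ in $C^{k-1,1/2}$. Schauder's theorem then gives $\zeta_\kappa=O(\kappa)$ in $C^{k+1,1/2}$. By induction this holds for all $k$, and we take $U_\e=U_\infty e^{\zeta_\kappa}$.
\end{proof}

\subsection{Consequence of the key estimate: proof of Theorem \ref{ThmE}}
By Lemma \ref{LemH}, Propositions \ref{PropK} and \ref{PropU} apply. The latter gives assertion (3).

Let $v\in\J_{0,0}$ and let $\langle v\rangle$ be its mean on $\cyl$. By \eqref{Inv}, we may replace $v$ by $v-\langle v\rangle$ in both $Q_{U_\e}$ and $Q_{U_\infty}$. The $C^1$ bound on $U_\e-U_\infty$ and Poincar\'e's inequality then give
\[
|Q_{U_\e}(v)-Q_{U_\infty}(v)|\le C\e^{-2}\int_\cyl|\n v|^2.
\]
Choose $\e_p$ so large that $U_\e$ exists and $C\e^{-2}\le c/2$ for $\e>\e_p$. By Lemma \ref{LemS} and \eqref{Key}, for $\e_p<\e\le\infty$,
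\begin{equation}\label{Stab}
E_\e(U_\e v)\ge E_\e(U_\e)+\frac c2\int_\cyl|\n v|^2\qquad\text{for all }v\in\J_{0,0}.
\end{equation}
Every map in $\J_{p,p}$ has the form $U_\e v$ with $v\in\J_{0,0}$. So the minimizers are exactly the maps $\alpha U_\e$, $\alpha\in\Sp$.

If $(U_\e v_k)_k$ is a minimizing sequence, then $v_k-\langle v_k\rangle\to0$ in $H^1$ by \eqref{Stab}. Taking traces gives $|\langle v_k\rangle|\to1$. Along a subsequence we thus have $\langle v_k\rangle\to\alpha\in\Sp$, and $U_\e v_k\to\alpha U_\e$ in $H^1$. This proves (1) and (2). The last sentence of the theorem follows from (2), (3) and the compactness of $\Sp$.\qed

\begin{remark}\label{RemH}
Since $\lambda_n-n=-2nR^n/(1+R^n)$, the number $1-d_p$ has the sign of $R^p+pR-(p-1)$. If $d_p<1$, then also $d_{p-1}<1$, and Proposition \ref{PropK} gives $m_\infty(k,k)=2\pi\lambda_k$ for $k=p-1,p$ (the case $k=0$ being trivial). So \eqref{H} holds. Together with Lemma \ref{LemH}, this shows that
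\[
\eqref{H}\iff d_p<1\iff R^p+pR>p-1.
\]
This polynomial already occurs in \cite[Section 3.3]{DR}, where the energies of $u_{\infty,p}$ and $u_{\infty,p-1}$ are compared.
\end{remark}

\section{Non existence result}\label{SecN}

\subsection{Strategy of the proof}
The reflection $t\mapsto-t$ exchanges the two degrees and preserves our assumptions on $w$. We may thus suppose that $p>q$. The hypothesis of Theorem \ref{ThmN} becomes $2qL\le1$.

If $U\in\J_{q,q}$ is a vortexless solution, Lemma \ref{LemB} gives
\begin{equation}\label{Up}
m_\e(p,q)\le E_\e(U)+\pi(p-q).
\end{equation}
We give a condition on $U$ under which every map in $\J_{p,q}$ has energy strictly above this bound, and then we check the condition. The circular case does not use Section \ref{SecE}.

\subsection{A lower bound for $Q_U$}

\begin{prop}\label{PropN}
Let $\e\in(0,\infty]$. Suppose that a vortexless solution $U\in\J_{q,q}$ satisfies
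\begin{equation}\label{Crit}
\big|\p_t|U|^2\big|<2j_2\ \text{ on }\overline\cyl,\qquad\int_{-L}^Lj_2(t,\theta)\,dt\le1\ \text{ for all }\theta.
\end{equation}
Then $m_\e(p,q)$ is not attained for any $p>q$.
\end{prop}

\begin{proof}
Set
\[
h(t,\theta)=1-2\int_t^Lj_2(s,\theta)\,ds.
\]
Then $\p_th=2j_2$. Since $\dive j=0$ and $j_1=0$ on $\p\cyl$, we also have $\p_\theta h=-2j_1$, and $h$ is constant on each boundary circle.

By \eqref{Crit}, the function $|U|^2-h$ is strictly decreasing in $t$ and vanishes at $t=L$. Likewise, $|U|^2+h$ is strictly increasing in $t$ and nonnegative at $t=-L$. Hence
\begin{equation}\label{Pt}
|h|<|U|^2\qquad\text{in }\cyl.
\end{equation}

For any smooth $v:\overline\cyl\to\C$,
\[
\p_t(h\,v\wedge\p_\theta v)-\p_\theta(h\,v\wedge\p_tv)=2j\cdot(v\wedge\n v)+2h\,\p_tv\wedge\p_\theta v.
\]
Integrating over $\cyl$ gives
\[
\int_\cyl j\cdot(v\wedge\n v)+h\,\p_tv\wedge\p_\theta v=\frac12\Big[h\int_0^{2\pi}v\wedge\p_\theta v\,d\theta\Big]_{t=-L}^{t=L}.
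\]
By density, this identity holds for all $v\in H^1(\cyl,\C)$. For $v\in\J_{p-q,0}$, its right-hand side is $\pi(p-q)$. Since $|\p_tv\wedge\p_\theta v|\le\frac12|\n v|^2$, Lemma \ref{LemS} yields
\begin{equation}\label{Low}
E_\e(Uv)-E_\e(U)\ge Q_U(v)\ge\pi(p-q)+\frac12\int_\cyl\big(|U|^2-|h|\big)|\n v|^2.
\end{equation}
As $p\ne q$, the map $v$ is not constant, so the last integral is positive by \eqref{Pt}. With \eqref{Up}, we get $E_\e(u)>m_\e(p,q)$ for every $u=Uv\in\J_{p,q}$.
\end{proof}

\subsection{Conclusion: proof of Theorem \ref{ThmN}}\mbox{}

\medskip
\noindent\textbf{Case I.} $\dom$ is a circular annulus and $\e\in(0,\infty]$.

Here $w=w(t)$. By the direct method, the functional
\[
\int_{-L}^L(\rho')^2+q^2\rho^2+\frac\kappa2w(1-\rho^2)^2
\]
has a minimizer among real $H^1$ functions with $\rho(\pm L)=1$. Replacing $\rho$ by $\min(|\rho|,1)$, we may assume that $0\le\rho\le1$. The minimizer is smooth and satisfies
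\[
q^2\rho-\rho''=\kappa w\rho(1-\rho^2)\ge0,\qquad\rho'(-L)\le0\le\rho'(L).
\]
At a zero of $\rho$ we would also have $\rho'=0$, and uniqueness for the differential equation would give $\rho\equiv0$. So $\rho>0$, and $U=\rho e^{iq\theta}$ is a vortexless solution with $j_2=q\rho^2$.

The function $e^{qt}(q\rho-\rho')$ has derivative $e^{qt}(q^2\rho-\rho'')\ge0$ and is positive at $-L$. The function $e^{-qt}(q\rho+\rho')$ has derivative $-e^{-qt}(q^2\rho-\rho'')\le0$ and is positive at $L$. Both are therefore positive on $[-L,L]$, which means that $|\rho'|<q\rho$. Consequently
\[
|(\rho^2)'|<2q\rho^2\qquad\text{and}\qquad\int_{-L}^Lq\rho^2\le2qL\le1.
\]
This is \eqref{Crit}, and Proposition \ref{PropN} proves (1).

\medskip
\noindent\textbf{Case II.} $\dom$ is arbitrary and $\e$ is large.

We have $R\ge e^{-1/q}>1-1/q$, so $d_q<1$ by Remark \ref{RemH}. Proposition \ref{PropU} provides vortexless solutions $U_\e\in\J_{q,q}$ tending to $u_{\infty,q}$ in $C^1(\overline\cyl)$. The limit satisfies both inequalities of \eqref{Crit} strictly, because $|\rho_q'|<q\rho_q$ on $[-L,L]$ and $\rho_q<1$ on $(-L,L)$. So $U_\e$ satisfies \eqref{Crit} when $\e$ exceeds a constant depending only on $\dom$ and $q$. Proposition \ref{PropN} proves (2).\qed

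\section{Comments and perspectives}

Inequality \eqref{Low} also holds for $p=q$. On a circular annulus with $R\ge e^{-1/q}$, it shows that $\rho e^{iq\theta}$ is the only minimizer in $\J_{q,q}$ up to a phase, for every $\e$. This recovers the theorem of Golovaty and Berlyand \cite{GB} for that range of $R$.

Whether $m_\infty(p,p)$ is attained on thick domains was left open in \cite{HR,DR}. Section \ref{SecE} shows that it is attained if and only if $R^p+pR\ge p-1$, that is, $d_p\le1$. Indeed, the case $d_p<1$ is Proposition \ref{PropK}. If $d_p\ge1$, take $\ell$ as in the proof of Lemma \ref{LemH}; that proof and Lemma \ref{LemB} give $m_\infty(p,p)=2\pi\ell(p)$. When $d_p=1$, Lemma \ref{LemD} gives $k=p-1$, so $\ell(p)=\lambda_p$ and $u_{\infty,p}$ is a minimizer. When $d_p>1$, we have $\ell(n)<\lambda_n$ for all $n\ge p$. By \eqref{Mode} and \eqref{Aff}, a minimizer would then have $B(f_n)=0$ for all $n\ge p$, which contradicts \eqref{Mom}.

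Dos Santos and Rodiac expect non existence for distinct positive degrees on annular type domains of any shape and size. Theorem \ref{ThmN}(2) removes the restriction on the shape. The restriction on the size enters through the second inequality in \eqref{Crit}, and we do not treat thick domains for finite $\e$.

\end{document}
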